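\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dep}{\operatorname{dp}}

\begin{document}
\title[Blocks of reductive groups]{The classification of blocks of reductive groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivalence, the blocks in the categories of rational representations of connected reductive groups over an algebraically closed field of characteristic $p>0$. There is no restriction on $p$, on the root system or on the singularity of the block. Two blocks are equivalent precisely when they are related by translation functors, isogenies and tensoring with Steinberg modules, and this happens precisely when their weight posets are isomorphic. The proof requires no knowledge of the simple characters.
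\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $\Rep G$ be its category of finite dimensional rational modules. Donkin determined in \cite{Do} which simple modules lie in the same block of $\Rep G$. Two sources of equivalences between blocks are classical, see \cite[II.7.9 and II.10.5]{Ja}. Translation functors identify the blocks of weights in the same facet, and a Frobenius twist followed by tensoring with the Steinberg module identifies the blocks of $\lambda$ and $p(\lambda+\rho)-\rho$. The second construction has a variant for the special isogenies in characteristics $2$ and $3$. We solve the converse problem of deciding when two blocks, possibly of different groups, are equivalent.

Suppose that $G$ is semisimple and simply connected, with root system $R$ and Weyl group $W$. We call the block of $\lambda$ \emph{reduced} if every $W$-orbit in $R$ contains a root $\alpha$ with $\langle\lambda+\rho,\alpha^\vee\rangle\notin p\mZ$. The orbit of $(\lambda+\rho)/p$ under the affine Weyl group meets the closed fundamental alcove in a single point. If $F$ is the facet of that point, we call $(R,F)$ the \emph{type} of the reduced block. An explicit procedure, recalled in Section~\ref{SecRed}, replaces any block of any reductive group by an equivalent reduced one, and thus assigns a type to it. The \emph{essential order} $\preceq$ on the weights in a block is generated by the relations $\mu\preceq\lambda$ for which $L(\mu)$ is a constituent of the Weyl module $\Delta(\lambda)$.

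\begin{thm}\label{Thm1}
Let $\cB$ and $\cB'$ be blocks of connected reductive groups over $k$, of types $(R,F)$ and $(R',F')$. The following are equivalent.
\begin{enumerate}
\item The categories $\cB$ and $\cB'$ are equivalent.
\item The essential orders of $\cB$ and $\cB'$ are isomorphic.
\item Some isomorphism between the Dynkin diagrams of $R$ and $R'$ takes $F$ to $F'$.
\end{enumerate}
\end{thm}

Condition (3) involves the finite Dynkin diagram. The additional symmetries of the affine diagram do not produce equivalences. For instance, if $p=2$ then the trivial module and the natural module of $SL_3$ lie in inequivalent blocks, although both facets are edges of the fundamental alcove. We single out two consequences.

\begin{thm}\label{Thm2}
\leavevmode
\begin{enumerate}
\item Any one block of $\Rep G$, as an abstract category, determines the root system of $G$, up to exchanging components $B_n$ and $C_n$ when $p=2$.
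\item For $n\ge2$, the equivalence classes of blocks of $\Rep GL_n$ are in bijection with the subsets $J\subset\mZ/n$ satisfying $2\le|J|\le p$, taken up to $J\mapsto-J$. For $p\ge n$ there are $2^{n-1}+2^{\lfloor n/2\rfloor}-\lfloor n/2\rfloor-2$ classes.
\end{enumerate}
\end{thm}

The strategy is due to Coulembier \cite{Co}, who used it to classify the blocks of category $\mathcal O$. He showed that a simple preserving duality makes the highest weight structure of a finite dimensional algebra unique, so that the essential order is an invariant, and he then recovered the Lie theoretic data from that order. Mazorchuk and Persson Westin \cite{MP} extended the uniqueness to stratified algebras. Newton \cite{Ne} extended the reconstruction to the Bruhat orders on parabolic quotients of arbitrary Coxeter groups. This includes the quotients of affine Weyl groups which label the regular blocks of $\Rep G$, and such blocks exist only if $p$ is at least the Coxeter number. We know of no earlier classification which covers singular blocks.

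The first half of the strategy carries over easily, although our blocks have infinitely many simple objects. The second half needs a different method. A singular block is labelled by certain double cosets, and its essential order depends on the higher $p$-adic digits of the weights. Instead of studying the bottom of the poset, as in \cite{Co}, we study it at a large scale. The Jantzen sum formula shows that the length of the longest chain below a weight is a linear function, up to a bounded error. This forces an isomorphism of posets to be periodic on arbitrarily large regions. Following it from such a region to the walls of the dominant chamber recovers first the Cartan matrix and then the facet.

Section~\ref{SecPrel} fixes notation and lists the results we quote. Section~\ref{SecInv} shows that the essential order is an invariant. Its large scale properties are obtained in Section~\ref{SecLarge}, and Section~\ref{SecRecover} uses them to recover the type. Theorems~\ref{Thm1} and~\ref{Thm2} are deduced in Section~\ref{SecBlocks}.

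\section{Preliminaries}\label{SecPrel}
The set $\mN$ contains $0$. For $t\in\mR$ we write $\{t\}=t-\lfloor t\rfloor$.

\subsection{Root systems}

\subsubsection{} Let $R$ be a root system, possibly reducible, which spans a real vector space $V$ with $W$-invariant Euclidean norm $\|\cdot\|$. We have positive roots $R^+$, simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_i$, the root lattice $Q$ and the weight lattice $P$. For $x=\sum_ih_i(x)\alpha_i\in V$ and $\alpha\in R$ we set
$$\hgt(x)=\sum_ih_i(x),\qquad |x|=\max_i|h_i(x)|,\qquad n_\alpha(x)=\langle x,\alpha^\vee\rangle,\qquad n_i=n_{\alpha_i}.$$
Distances refer to $|\cdot|$, and its closed balls are called {\bf cubes}. We write $x\le y$ if $h_i(x)\le h_i(y)$ for all $i$. The {\bf depth} of $x$ is $\dep(x)=\min_in_i(x)$, and $C=\{x\,|\,\dep(x)>0\}$ is the open dominant chamber. The point of $Wx$ in $\overline C$ is denoted by $x^+$, and $x$ is {\bf regular} if $x^+\in C$.

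\subsubsection{} The affine Weyl group $W_a=W\ltimes Q$ is generated by the reflections $s_{\alpha,m}(x)=x-(n_\alpha(x)-m)\alpha$ with $m\in\mZ$. The {\bf facet} $F(x)$ consists of all $y$ with $\lfloor n_\alpha(y)\rfloor=\lfloor n_\alpha(x)\rfloor$ for every $\alpha\in R$. It is fixed pointwise by the stabiliser of $x$ in $W_a$.

A root $\alpha$ is {\bf integral} at $x$ if $n_\alpha(x)\in\mZ$, or equivalently if $s_\alpha x\in x+Q$. A $W_a$-orbit $X\subset V$ is a finite union of cosets of $Q$, which we call its {\bf classes}. They are permuted transitively by $W$. We say that $X$ is {\bf reduced} if, for $x\in X$, no $W$-orbit in $R$ consists of roots integral at $x$. Equivalently, every $\alpha_i$ is non-integral on some class of $X$.

\subsection{The linkage order}

\subsubsection{}\label{tau} The partial order $\uparrow$ on $V$ is generated by $s_{\alpha,m}y\uparrow y$, for $\alpha\in R^+$ and $m\le n_\alpha(y)$. Thus $x\uparrow y$ implies $x\le y$. For $\alpha\in R^+$ we define
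$$\tau_\alpha(x)\;=\;x-\{n_\alpha(x)\}\alpha\;=\;s_{\alpha,\lfloor n_\alpha(x)\rfloor}(x),\qquad\tau_i=\tau_{\alpha_i}.$$
If $\alpha$ is integral at $x$ then $\tau_\alpha x=x$, and otherwise $\tau_\alpha^2x=x-\alpha$. So $\tau_\alpha$ is a bijection of $V$. It commutes with translations by $P$, it agrees with an element of $W_a$ on each facet, and $\tau_\alpha x\in s_\alpha x+Q$. The order $\uparrow$ is also generated by the relations $\tau_\alpha y\uparrow y$ and $y-\alpha_i\uparrow y$.

A pair $(y,\tau_iy)$ with $\tau_iy\ne y$ is called an {\bf $i$-step}, or just a step. If $x\uparrow y$ and $y-x\in\mR\alpha_i$, then only reflections $s_{\alpha_i,m}$ can occur between $y$ and $x$. Hence, for some $l\in\mN$,
\begin{equation}\label{line}
x=y-l\alpha_i\ \mbox{ if $\alpha_i$ is integral at $y$},\qquad x=\tau_i^ly\ \mbox{ otherwise.}
\end{equation}

The function in the next lemma is a version for points of the distance function on alcoves in \cite[II.6.6]{Ja}.

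\begin{lemma}\label{Lemd}
Set $d(x)=\sum_{\beta\in R^+}\lfloor n_\beta(x)\rfloor$. Then $d-2\hgt$ is bounded and $d(x-\alpha_i)=d(x)-2$. The function $d$ is strictly increasing for $\uparrow$, and it drops by exactly $1$ along a step.
\end{lemma}
\begin{proof}
The first sentence follows from $\sum_{\beta\in R^+}n_\beta=2\hgt$. Consider $s_{\alpha,m}y$ with $m<n_\alpha(y)$. Translation by a weight changes $d$ by a constant, so we may assume $m=0$. Then
$$d(y)-d(s_\alpha y)=\sum_{\beta\in E}f(n_\beta(y)),\qquad E=\{\beta\in R^+\,|\,s_\alpha\beta\notin R^+\},\quad f(t)=\lfloor t\rfloor+\lceil t\rceil.$$
The function $f$ is odd and weakly increasing, and it is positive for $t>0$. The involution $\beta\mapsto\beta'=-s_\alpha\beta$ of $E$ satisfies $n_\beta(y)+n_{\beta'}(y)=\langle\alpha,\beta^\vee\rangle n_\alpha(y)>0$. So each of its orbits contributes a non-negative amount, and $\alpha$ contributes a positive one. For a step we have $E=\{\alpha\}$ and $0<n_\alpha(y)<1$, so the sum is $1$.
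\end{proof}

\begin{lemma}\label{LemBox}
For a reduced orbit $X$ there exists $\gamma\in Q$, with $\gamma\ge0$, such that for all $x,y\in X$ with $x+\gamma\le y$ some sequence of steps leads from $y$ to $x$. In particular, the group generated by the $\tau_i$ acts transitively on $X$.
\end{lemma}
\begin{proof}
On the classes, $\tau_i$ acts as $s_{\alpha_i}$. For each ordered pair of classes, choose a word in the $\tau_i$ which leads from the first to the second and visits every class on the way. On the first class, this word subtracts a fixed vector. Let $\gamma$ exceed all these vectors. Then the relevant word takes $y$ to $x+\sum_il_i\alpha_i$ with $l_i\in\mN$. For each $i$, we insert $\tau_i^{2l_i}$ at a class on which $\alpha_i$ is non-integral.
\end{proof}

\subsection{Representations}

\subsubsection{}\label{Rep} For a dominant weight $\lambda$ of $G$ we have the simple module $L(\lambda)$, the Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)$. A simple preserving duality exchanges the last two, so $[\Delta(\lambda)]=[\nabla(\lambda)]$ in the Grothendieck group. By \cite[II.4.13]{Ja},
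\begin{equation}\label{Ext}
\dim\Ext^i_G(\Delta(\lambda),\nabla(\mu))\;=\;\delta_{i0}\,\delta_{\lambda\mu}.
\end{equation}
Every weight has finitely many predecessors for the essential order $\preceq$. Since Weyl modules are indecomposable, \cite[II.2.14]{Ja} shows that the blocks correspond to the connected components of $\preceq$. For a direct product of groups, simple modules and Weyl modules are outer tensor products, so $\preceq$ is the product order.

\subsubsection{}\label{Facts} Let $G$ be semisimple and simply connected. We will label $L(\lambda)$ and $\Delta(\lambda)$ by the point $y=(\lambda+\rho)/p\in C$. We need four theorems, all valid for every $p$.
\begin{enumerate}
\item[(a)] \emph{Strong linkage} (Andersen, see \cite[II.6.13]{Ja}). If $x\preceq y$, then $x\uparrow y$.
\item[(b)] \emph{Blocks} (\cite{Do}, see \cite[II.7.2]{Ja}). If every component of $R$ contains a root which is not integral at $y$, then the block of $y$ is labelled by $W_ay\cap C$. This applies to all reduced blocks.
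\item[(c)] \emph{Translation} (Jantzen, see \cite[II.7.9]{Ja}). If $y,y'\in\frac1pP$ lie in the same facet, then the Serre subcategories of $\Rep G$ labelled by $W_ay\cap C$ and $W_ay'\cap C$ are $k$-linearly equivalent.
\item[(d)] \emph{Sum formula} (Jantzen and Andersen, see \cite[II.8.19]{Ja}). There are submodules $\Delta(y)^l\subset\Delta(y)$, for $l>0$, with
$$\sum_{l>0}[\Delta(y)^l]\;=\;\sum_{\alpha\in R^+}\ \sum_{0<m<n_\alpha(y)}v_p(mp)\,\chi(s_{\alpha,m}y).$$
Here $v_p$ is the $p$-adic valuation. Furthermore, $\chi(wz)=\det(w)[\Delta(z)]$ for $z\in C$ and $w\in W$, and $\chi$ vanishes on points which are not regular.
\end{enumerate}

\section{Invariance of the essential order}\label{SecInv}

\subsection{Uniqueness of the Weyl characters}
The following is the analogue for $\Rep G$ of the uniqueness theorem in \cite[Section~2.1]{Co}. The proof there uses projective modules and maximal weights, which are not available here. We use the Euler form instead.

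\begin{theorem}\label{ThmInv}
Let $\Phi$ be the bijection on simple objects induced by an equivalence $\cB\to\cB'$ between blocks of reductive groups. Then $[\Delta(\Phi\lambda):L(\Phi\mu)]=[\Delta(\lambda):L(\mu)]$ for all weights $\lambda,\mu$ in $\cB$. In particular, $\Phi$ is an isomorphism of essential orders.
\end{theorem}
\begin{proof}
A rational module is the union of its finite dimensional submodules, so the Yoneda extension groups in $\cB$ agree with $\Ext_G$. By induction along $\preceq$, each of the families $\Delta(\lambda)$ and $\nabla(\lambda)$ generates $D^b(\cB)$ as a triangulated category. Hence \eqref{Ext} shows that the Euler form $\sum_i(-1)^i\dim\Ext^i(-,-)$ is well defined on $K_0(\cB)$. Since $[\Delta(\lambda)]=[\nabla(\lambda)]$, it also shows that the $[\Delta(\lambda)]$ form an orthonormal $\mZ$-basis. They are therefore the only classes of objects which have norm $1$.

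The equivalence preserves the form, because for simple objects the dimensions can be taken over the endomorphism field. So it sends $[\Delta(\lambda)]$ to $[\Delta(\Phi\kappa\lambda)]$, for some permutation $\kappa$ of the weights in $\cB$. Then $[\Delta(\lambda):L(\kappa\lambda)]=1$, so $\kappa\lambda\preceq\lambda$ for all $\lambda$. As $\kappa$ is injective, induction along $\preceq$ shows that it is the identity.
\end{proof}

\section{The essential order at a large scale}\label{SecLarge}
In this section we fix a reduced block of a simply connected semisimple group. It is labelled by $\Lambda=X\cap C$, for a reduced orbit $X$. Implied constants depend only on the block.

\subsection{Relations from the sum formula}
A {\bf chord} of $y\in\Lambda$ is a line segment $[wy,ws_\beta y]$ with $w\in W$ and $\beta\in R$. The end points of all chords lie on one sphere, so distinct chords span distinct lines.

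\begin{lemma}\label{LemChord}
Let $\alpha\in R^+$ be non-integral at $y\in\Lambda$, and let $z=s_{\alpha,m}y$ with $0<m<n_\alpha(y)$. If $z$ is regular and lies on no chord of $y$ other than $[y,s_\alpha y]$, then $z^+\prec y$.
\end{lemma}
\begin{proof}
Suppose that the term $(\beta,m')$ in \ref{Facts}(d) involves $[\Delta(z^+)]$. Then $z=ws_{\beta,m'}y$ for some $w\in W$, and this point lies on $[wy,ws_\beta y]$. Since $y$ is regular, the hypothesis gives $\beta=\alpha$ and $w\in\{1,s_\alpha\}$. If $w=s_\alpha$, then $z=y-m'\alpha$ and $n_\alpha(y)=m+m'$ is an integer, which is excluded. So $(\beta,m')=(\alpha,m)$, and $[\Delta(z^+)]$ has a non-zero coefficient in the sum.

On the other hand, the left-hand side of \ref{Facts}(d) lies in the span of the $[L(x)]$ with $x\preceq y$, which is also the span of the $[\Delta(x)]$ with $x\preceq y$. Hence $z^+\preceq y$. Finally, $\|z\|<\|y\|$.
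\end{proof}

\begin{corollary}\label{CorRel}
Let $y\in\Lambda$.
\begin{enumerate}
\item For a step $(y,\tau_iy)$, we have $\tau_iy\in\Lambda$ if and only if $n_i(y)>1$, and in that case $\tau_iy\prec y$.
\item If $\dep(y)$ is large enough, then $\tau_\alpha y\preceq y$ for all $\alpha\in R^+$.
\item If $\alpha\in R^+$ is non-integral at $y$, then $s_{\alpha,m}y$ is regular and $(s_{\alpha,m}y)^+\prec y$ for all but $O(1)$ of the integers $0<m<n_\alpha(y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
An $i$-step lowers $\lfloor n_i\rfloor$ by one and does not lower $n_j$ for $j\ne i$. This gives the first claim in (1). Both end points of any chord are $\le y$. If $n_i(y)>1$ and the chord contains $\tau_iy$, it does so in its interior, so both end points lie on $y+\mR\alpha_i$. Hence Lemma~\ref{LemChord} applies.

For (2), we note that $\hgt(wy)\le\hgt(y)-\dep(y)$ for $w\ne1$. If $y$ is deep, then $\tau_\alpha y\in C$ and a chord through $\tau_\alpha y$ must have $y$ as an end point. For $\tau_\alpha y\neq y$ that chord is $[y,s_\alpha y]$.

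For (3), the line $y+\mR\alpha$ meets each other chord, and each hyperplane $n_\beta=0$, in at most one point.
\end{proof}

\subsubsection{}\label{Box} We will often combine Corollary~\ref{CorRel}(1) with Lemmas~\ref{Lemd} and~\ref{LemBox} as follows. Suppose that $x,y\in X$ satisfy $x+\gamma\le y$, and that the box $\{v\in V\,|\,x\le v\le y\}$ lies in $C$. Then $x\preceq y$, and there is a chain of length $d(y)-d(x)$ between $x$ and $y$.

\subsection{Lengths of chains}
We first show that one can move away from the walls of $C$ by going down a bounded distance.

\begin{lemma}\label{LemDeep}
Assume that $R$ is irreducible. For every $D$ there exists $D'$ such that, for each $y\in\Lambda$ with $|y|\ge D'$, some $x\preceq y$ satisfies $\dep(x)\ge D$ and $|x-y|\le D'$.
\end{lemma}
\begin{proof}
It suffices to prove the following claim. Given $y_l\in\Lambda$ with $|y_l|\to\infty$ and numbers $T_l\to\infty$, there exist, along a subsequence, $x_l\preceq y_l$ with $\dep(x_l)\to\infty$ and $|x_l-y_l|=o(T_l)$.

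We pass to a subsequence in which all $y_l$ lie in one class and each $n_i(y_l)$ is bounded or tends to infinity. Let $I$ be the set of those $i$ for which it is bounded. This is a proper subset of $\{1,\dots,r\}$. We use induction on $|I|$, the case $I=\varnothing$ being trivial.

Let $R_I$ be the subsystem spanned by the $\alpha_i$ with $i\in I$, and let $A$ be the set of roots which are neither in $R_I$ nor orthogonal to $R_I$. Since $R$ is irreducible, $A$ is not empty. Reflections in roots outside $A$ preserve $A$. So the reflections in the roots of $A$ generate a normal subgroup of $W$, which therefore contains the reflections in an entire $W$-orbit of roots. As $X$ is reduced, this subgroup does not fix the class of $y_l$. Hence some positive $\alpha\in A$ is non-integral at all $y_l$.

We have $n_\alpha(y_l)\to\infty$. By Corollary~\ref{CorRel}(3), for large $l$ we can choose $t_l>0$ with
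$$y'_l:=(y_l-t_l\alpha)^+\prec y_l,\qquad t_l\to\infty,\qquad t_l=o(T_l),\qquad t_l=o(n_j(y_l))\ \mbox{ for all }j\notin I.$$
Then $\|y'_l-y_l\|\le t_l\|\alpha\|$ and $|y_l'|\to\infty$. Moreover, $|n_\beta(y_l-t_l\alpha)|\to\infty$ unless $\beta$ lies in $R_I$ and is orthogonal to $\alpha$. The latter roots span a space of dimension less than $|I|$. So the induction hypothesis applies to a subsequence of $(y'_l)$.
\end{proof}

For $y\in\Lambda$, let $\ell(y)$ be the maximal length of a chain in $(\Lambda,\preceq)$ with greatest element $y$. A {\bf zigzag} is a finite sequence in $\Lambda$ whose consecutive terms are comparable. Its {\bf size} is the sum of the distances between consecutive terms.

\begin{prop}\label{PropLength}
We have $\ell(y)=d(y)+O(1)$ for $y\in\Lambda$. Any $x,y\in\Lambda$ are joined by a zigzag of size $O(|x-y|)$.
\end{prop}
\begin{proof}
Both statements pass to products, so we assume that $R$ is irreducible. Since $d\ge0$ on $\Lambda$, Lemma~\ref{Lemd} and \ref{Facts}(a) give $\ell\le d$.

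All $h_j(\omega_i)$ are positive, so there is $N$ with $N\omega_i\in Q$ and $N\omega_i\ge\gamma$ for all $i$. Take $D$ so large that \ref{Box} applies to $y-N\omega_i$ and $y$ whenever $\dep(y)\ge D$. Starting from such a point $y$, we subtract $N\omega_i$ for as long as $n_i\ge D+N$. This ends in the finite set on which $D\le n_i<D+N$ for all $i$. Hence $\ell(y)\ge d(y)-O(1)$ if $\dep(y)\ge D$. By Lemma~\ref{LemDeep} the same estimate holds for all but finitely many $y$, and thus for all $y$.

If two sufficiently deep points $x,y\in\Lambda$ satisfy $|x-y|\le3$, then by \ref{Box} both lie above $x-\gamma-3\sum_i\alpha_i$. Every point of $V$ is within distance $1$ of $X$, and $\dep$ is concave. By following a line segment we can therefore join any two sufficiently deep points $x,y$ by a zigzag of size $O(|x-y|+1)$. Furthermore, each point of $\Lambda$ is joined to a sufficiently deep point by a zigzag of size $O(1)$. This follows from Lemma~\ref{LemDeep} and, for the finitely many remaining points, from the connectedness of the block. Finally, the distances between distinct points of $X$ are bounded below.
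\end{proof}

\section{Recovering the type from the essential order}\label{SecRecover}
Consider two reduced blocks, labelled by $\Lambda=X\cap C$ and $\Lambda'=X'\cap C'$, and an isomorphism $\Phi:(\Lambda,\preceq)\to(\Lambda',\preceq)$. Primes refer to the second block. We will show that the two types are isomorphic. We may assume $r>0$, since $r=0$ precisely when $\Lambda$ is finite. Implied constants depend only on the two blocks and $\Phi$. In particular, they never depend on the parameters $N$ and $T$ below.

\subsection{Local periodicity}

\subsubsection{}\label{Lip} Since $\ell'(\Phi y)=\ell(y)$, Proposition~\ref{PropLength} gives
\begin{equation}\label{dPhi}
d'(\Phi y)\;=\;d(y)+O(1),\qquad\mbox{for all }y\in\Lambda.
\end{equation}
For $x\prec y$ it follows that $|\Phi y-\Phi x|\le\hgt(\Phi y-\Phi x)=\hgt(y-x)+O(1)$. Applying this along zigzags shows that $\Phi$ is Lipschitz, and by symmetry so is $\Phi^{-1}$.

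The number of $y\in\Lambda$ with $|y|\le M$ has order $M^r$, so $r=r'$. For fixed $D$, the number of these points with $\dep(y)<D$ or $\dep(\Phi y)<D$ has order at most $M^{r-1}$. So there are points $y$ for which $y$ and $\Phi y$ are both arbitrarily deep.

\begin{prop}\label{PropPsi}
For every sufficiently large $T$ there exist a numbering of the simple roots of $R'$, a point $u\in\Lambda$ and a bijection $\Psi:X\to X'$ with the following properties.
\begin{enumerate}
\item We have $\Psi\tau_i=\tau'_i\Psi$ and $\Psi(x+\alpha_i)=\Psi(x)+\alpha'_i$, for all $i$ and all $x\in X$.
\item The points $u$ and $\Psi u$ have depth at least $T^2$. We have $\Phi=\Psi$ on the cube of radius $T$ around $u$, and $\Phi^{-1}=\Psi^{-1}$ on the cube of radius $T$ around $\Psi u$.
\item The map $\Psi$ is an isomorphism $(X,\uparrow)\to(X',\uparrow)$.
\item We have $h'_j(\Psi x-\Psi y)=h_j(x-y)+O(1)$, for all $j$ and all $x,y\in X$.
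\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be large compared with $T$. Choose $x_0\in\Lambda$ such that $x_0$ and $\Phi x_0$ have depth at least $N^2$, and let $\Omega$ be the cube of radius $N$ around $x_0$. By an $i$-string we mean a maximal sequence of consecutive $i$-steps inside $\Omega$. There are $O(N^{r-1})$ of these, and since $X$ is reduced every point of $\Omega$ is within distance $O(1)$ of one.

\emph{Step 1: the image of a string is almost straight.} Let $a$ and $b$ be the bottom and the top of an $i$-string, so that $b-a=2N\alpha_i+O(1)$. The vector $v=\Phi b-\Phi a$ satisfies $v\ge0$, and $\hgt(v)=2N+O(1)$ by \eqref{dPhi}. By \ref{Box}, every $z\in X'$ with $\Phi a\le z\le\Phi b$ satisfies
$$\Phi a-\gamma'\;\preceq\;z\;\preceq\;\Phi b+\gamma'.$$
The preimages of the two outer points are within distance $O(1)$ of $a$ and $b$, so only $O(N)$ points lie between them. Hence $\prod_j(1+\lfloor h'_j(v)\rfloor)=O(N)$. One coordinate of $v$ is at least $N/r$, so all others are $O(1)$. Thus $v=2N\alpha'_j+O(1)$ for some $j$.

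Since $\Phi$ is Lipschitz, $i$-strings at bounded distance from each other yield the same $j$. So $j$ depends only on $i$. For two different values of $i$, choose strings whose tops are near the top corner of $\Omega$. Their bottoms are at distance at least $N$. As $\Phi^{-1}$ is Lipschitz, they yield different values of $j$. We renumber the simple roots of $R'$ so that $j=i$.

\emph{Step 2: most steps are preserved.} Along the image of an $i$-string, each coordinate $h'_j$ with $j\ne i$ decreases weakly, by multiples of $1/p$, and by $O(1)$ in total. So these coordinates change at only $O(1)$ steps. The function $d'$ drops by at least $1$ each time, and by \eqref{dPhi} it drops by more at only $O(1)$ steps. By \eqref{line} and Lemma~\ref{Lemd}, each remaining step is sent to an $i$-step. Hence only $O(N^{r-1})$ steps in $\Omega$ are not sent to a step with the same index.

We apply the same argument to $\Phi^{-1}$ and a cube of radius $O(N)$ around $\Phi x_0$ which contains all points within distance $1$ of $\Phi(X\cap\Omega)$. It shows that only $O(N^{r-1})$ steps in that cube are not the image of a step. On the other hand, the number of disjoint cubes of radius $4T$ which fit in $\Omega$ has order $(N/T)^r$. One of them contains no end point of an exceptional step of the first kind, and no preimage of an end point of one of the second kind. We thus find $u\in X\cap\Omega$ such that
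\begin{equation}\label{comm}
\Phi\tau_i^{\pm1}x\;=\;(\tau_i')^{\pm1}\Phi x,\qquad\mbox{for all $i$ and all $x\in X$ with $|x-u|\le3T$.}
\end{equation}

\emph{Step 3: construction of $\Psi$.} Take $x\in X$ with $|x-u|\le2T$, and an index $i$. Choose a word $g$ of length $O(1)$ in the $\tau_j$ such that $\alpha_i$ is non-integral at $gx$, and let $g'$ be the same word in the $\tau'_j$. By \eqref{comm}, $\alpha'_i$ is non-integral at $g'\Phi x$, and
$$\Phi(x-\alpha_i)\;=\;\Phi(g^{-1}\tau_i^2gx)\;=\;(g')^{-1}(\tau_i')^2g'\Phi x\;=\;\Phi x-\alpha'_i.$$
So the restriction of $\Phi$ to the cube of radius $2T$ around $u$ extends uniquely to a map $\Psi:X\to X'$ which satisfies (1). Property (4) follows by translating $x$ and $y$ to within distance $1$ of $u$.

If $\Psi x=\Psi y$, then $|x-y|=O(1)$. A common translation moves both points near $u$, so $x=y$. Surjectivity follows from Lemma~\ref{LemBox}. Now (2) follows from (4) and the choice of $x_0$.

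For $x$ near $u$ and $\alpha\in R^+$, Corollary~\ref{CorRel}(2) gives $\tau_\alpha x\preceq x$, so $\Psi\tau_\alpha x\uparrow\Psi x$. By (1) this holds for all $x\in X$, and so does $\Psi(x-\alpha_i)\uparrow\Psi x$. Hence $\Psi$ preserves $\uparrow$, see \ref{tau}. The same argument applies to $\Psi^{-1}$, which proves (3).
\end{proof}

\subsection{The Cartan matrix}

\subsubsection{} We fix $T$, $u$ and $\Psi$ as in Proposition~\ref{PropPsi}, with $T$ large compared with all constants which appear below. The situation is symmetric in the two blocks. We compare $\Phi$ and $\Psi$ by means of the injection
$$\theta=\Psi^{-1}\circ\Phi:\ \Lambda\to X.$$
It is Lipschitz with constant $O(1)$, it is the identity on the cube $U$ of radius $T$ around $u$, and $x\preceq y$ implies $\theta x\uparrow\theta y$. Since $\Psi$ preserves steps, $d'\circ\Psi-d$ is constant. By \eqref{dPhi} at $u$ this constant is $O(1)$, so
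\begin{equation}\label{dtheta}
d(\theta y)\;=\;d(y)+O(1),\qquad\mbox{for all }y\in\Lambda.
\end{equation}
For a fixed index $i$ and $S\le T$, consider the tube
$$Z(S)\;=\;\{y\in X\,|\ h_i(y-u)\le S\ \mbox{ and }\ |h_j(y-u)|\le S\ \mbox{ for }j\ne i\}.$$
Lowering $h_i$ does not lower $n_j$ for $j\neq i$. So a point $y\in Z(T)$ lies in $\Lambda$ if and only if $n_i(y)>0$.

\begin{lemma}\label{LemTube}
There is a constant $K>1$, independent of $T$, such that $\theta y=y$ for all $y\in Z(T/2)$ with $n_i(y)\ge K$.
\end{lemma}
\begin{proof}
We start with an observation. If $y\in\Lambda$, $\theta y\in Z(T)$ and $\alpha_i$ is non-integral at $\theta y$, then
\begin{equation}\label{star}
h_j(y)\le h_j(\theta y),\qquad\mbox{for all }j\ne i.
\end{equation}
Indeed, $x=\tau_i^{-l}\theta y$ lies in $U$ for some $l\in\mN$, and then $\Phi y=(\tau'_i)^l\Phi x$. The intermediate points lie in $C'$ by convexity. So Corollary~\ref{CorRel}(1) gives $\Phi y\preceq\Phi x$. Hence $y\preceq x$, which implies \eqref{star}.

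Now take $y_0\in U\cap Z(2T/3)$ at which $\alpha_i$ is non-integral, and set $m=\lfloor n_i(y_0)\rfloor$. The points $y_l=\tau_i^ly_0$, for $0\le l\le m$, form a descending chain in $\Lambda$. By Lemma~\ref{Lemd}, no element of $\Lambda$ lies strictly between consecutive terms. Put $z_l=\theta y_l$, so that $z_0=y_0$ and $z_{l+1}\uparrow z_l$.

As long as $z_l$ lies on the line $y_0+\mR\alpha_i$, we have $z_l=y_l$. To see this, assume $z_{l-1}=y_{l-1}$. Then $z_l=\tau_i^ty_{l-1}$ with $t\ge1$, by \eqref{line}. If $t\ge2$, then $\tau'_i\Phi y_{l-1}$ lies strictly between $\Phi y_l$ and $\Phi y_{l-1}$, which is impossible.

Suppose that $z_{l_0}$ is the first term off the line. We claim that $m-l_0<K_0$, for a constant $K_0$ chosen below. Consider the indices $l_0\le l\le\min(m,l_0+K_0)$. For $T$ large compared with $K_0$, all these $z_l$ lie in $Z(3T/4)$, as $\theta$ is Lipschitz. Each of them has $h_j(z_l)<h_j(y_0)=h_j(y_l)$ for some $j\ne i$. By \eqref{star}, $\alpha_i$ is integral at $z_l$. Moreover, within distance $O(1)$ of $\Phi y_l$ there is a point of $\Lambda'$ at which $\alpha'_i$ is non-integral. Its preimage $y$ is within distance $O(1)$ of $y_l$, and \eqref{star} applies to $y$. This gives
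$$h_j(z_l)\;\ge\;h_j(y_0)-O(1),\qquad\mbox{for all }j\ne i,$$
with a constant independent of $K_0$. So in this range only $O(1)$ of the differences $z_l-z_{l+1}$ lie outside $\mR\alpha_i$. For each of the other differences, $d$ drops by at least $2$, by \eqref{line}. By \eqref{dtheta} this also happens only $O(1)$ times. Hence $\min(m-l_0,K_0)$ is bounded independently of $K_0$, and the claim follows if we take $K_0$ above that bound.

Since $\lfloor n_i(y_l)\rfloor=m-l$, we have shown that $\theta$ fixes every $y\in Z(2T/3)$ with $n_i(y)\ge K_0$ at which $\alpha_i$ is non-integral. This covers at least one class of $X$.

To reach the other classes, suppose that $\alpha_j$ is non-integral at $y$, and that $\tau_jy$ and $\tau_j^{-1}y$ lie in $\Lambda$ and are fixed by $\theta$. Then $\theta y$ lies strictly between these two points for $\uparrow$, so $\theta y=y$ by \eqref{line}. Consequently, if $\theta$ fixes the points of a class $c$ in $Z(S)$ with $n_i\ge K_1$, then it fixes the points of $s_{\alpha_j}c$ in $Z(S-1)$ with $n_i\ge K_1+3$. At most $|W|$ such moves are needed.
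\end{proof}

\begin{corollary}\label{CorCartan}
The Cartan matrices of $R$ and $R'$ are equal.
\end{corollary}
\begin{proof}
Take $x\in u+Q$ with $|x-u|\le T/2$, and choose $l\in\mN$ with $K\le n_i(x-l\alpha_i)<K+2$. By Lemma~\ref{LemTube}, $\Psi x-l\alpha'_i=\Phi(x-l\alpha_i)$ lies in $C'$. Hence $n'_i(\Psi x)>2l>n_i(x)-K-2$. Exchanging the two blocks gives the opposite estimate, so $n'_i(\Psi x)-n_i(x)=O(1)$. Comparing $x=u$ with $x=u+\lfloor T/2\rfloor\alpha_j$, we find
$$\lfloor T/2\rfloor\,\big(n'_i(\alpha'_j)-n_i(\alpha_j)\big)\;=\;O(1).$$
The second factor is an integer, so it vanishes.
\end{proof}

\subsection{The facet}
From now on we identify $R$ with $R'$. We first determine the facet up to translation by a weight, and then show that this weight is zero.

\begin{prop}\label{PropNu}
There exists $\nu\in P$ such that $\Psi x\in F(x)+\nu$ for all $x\in X$.
\end{prop}
\begin{proof}
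By \ref{tau} and Lemma~\ref{LemBox}, it suffices to prove this for a single $x\in X$. Set $y=\Psi x$. Proposition~\ref{PropPsi}(1) shows that $\Psi$ induces a $W$-equivariant bijection on classes. Hence the same roots are integral at $x$ and at $y$. For a coroot $\beta$ and $v\in V$, we write
$$g_v(\beta)=\{\langle v,\beta\rangle\},\qquad e(\beta)=g_y(\beta)-g_x(\beta).$$
Then $e(-\beta)=-e(\beta)$. It suffices to show that $e$ extends to a linear function. Indeed, $\beta\mapsto\lfloor\langle y,\beta\rangle\rfloor-\lfloor\langle x,\beta\rangle\rfloor$ is then linear and integer valued, so it is given by a weight $\nu$.

It even suffices to show that $e$ is linear on each parabolic subsystem of rank two in $R^\vee$. For if $e$ then agrees with a linear function on one base, it does so on all adjacent bases, and hence everywhere. Type $A_1\times A_1$ requires no argument.

Take $i\ne j$ with $a:=-\langle\alpha_j,\alpha_i^\vee\rangle>0$, and set $\alpha=\alpha_j+a\alpha_i$. The coroots
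$$\beta_1=\alpha_i^\vee,\qquad\beta_2=s_{\alpha_i}\alpha_j^\vee=\alpha^\vee,\qquad\beta_3=s_{\alpha_i}s_{\alpha_j}\alpha_i^\vee$$
satisfy $\beta_1+\beta_3=a\beta_2$. For $v\in V$ we have $\tau_i\tau_j\tau_iv=v-g_v(\beta_1)\alpha_i-g_v(\beta_2)\alpha_j-g_v(\beta_3)\alpha_i$, and therefore
$$\tau_\alpha v\;=\;\tau_i\tau_j\tau_iv+\big(g_v(\beta_1)+g_v(\beta_3)-ag_v(\beta_2)\big)\alpha_i.$$
The last coefficient is an integer. By Proposition~\ref{PropPsi}(1) and (3), the integer $D=ae(\beta_2)-e(\beta_1)-e(\beta_3)$ satisfies
$$\tau_\alpha y+D\alpha_i\;=\;\Psi\tau_\alpha x\;\uparrow\;y.$$
On $F(y)$, the map $v\mapsto\tau_\alpha v+D\alpha_i$ is given by an element of $W_a$. A sequence of reflections which realises the above relation at $y$ therefore realises $\tau_\alpha v+D\alpha_i\uparrow v$ at every $v\in F(y)$. We compare the coefficients of $\alpha_i$, and then repeat the argument for $\Psi^{-1}$. This gives
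\begin{equation}\label{ineq}
-a\inf_{v\in F(x)}g_v(\beta_2)\;\le\;ae(\beta_2)-e(\beta_1)-e(\beta_3)\;\le\;a\inf_{v\in F(y)}g_v(\beta_2).
\end{equation}
Since $\Psi(wx)\in wy+Q$ for $w\in W$, these inequalities hold for every $W$-conjugate of the triple $(\beta_1,\beta_2,\beta_3)$.

For $a=1$, the integer in the middle of \eqref{ineq} must vanish. In type $A_2$ this is linearity. In types $B_2$ and $G_2$ it says that $e(\beta+\beta')=e(\beta)+e(\beta')$ whenever $\beta,\beta'$ are short coroots whose sum is a long coroot. This settles type $B_2$.

In type $G_2$, the short coroots are $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$ with $\sum_l\varepsilon_l=0$, and the long ones are the $\varepsilon_l-\varepsilon_m$. We know that $e(\varepsilon_l-\varepsilon_m)=e(\varepsilon_l)-e(\varepsilon_m)$. This means that $g_x(\varepsilon_l)<g_x(\varepsilon_m)$ if and only if $g_y(\varepsilon_l)<g_y(\varepsilon_m)$. It remains to show that $\sum_le(\varepsilon_l)=0$.

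If some $g_x(\varepsilon_l)$ vanishes, then $\sum_lg_x(\varepsilon_l)$ is determined by which of its terms vanish, and we are done. Otherwise the sums for $x$ and $y$ lie in $\{1,2\}$. By symmetry we only need to exclude $\sum_lg_x(\varepsilon_l)=1$ and $\sum_lg_y(\varepsilon_l)=2$. In that case, for $a=3$ and $\beta_2=\pm\varepsilon_l$, the middle term of \eqref{ineq} equals $\pm1$. Hence, for all $l$,
\begin{equation}\label{G2}
g_v(\varepsilon_l)\ge\tfrac13\ \mbox{ for all }v\in F(y),\qquad g_v(\varepsilon_l)\le\tfrac23\ \mbox{ for all }v\in F(x).
\end{equation}
We may assume $g_x(\varepsilon_1)\le g_x(\varepsilon_2)\le g_x(\varepsilon_3)$. The three values are not all equal, because the subsystem is a component of $R^\vee$ and $X$ is reduced. If the first inequality is strict, we can move the triple $(g_y(\varepsilon_l))_l$ along a segment arbitrarily close to $(0,1,1)$ without leaving $F(y)$. If the second is strict, we can move $(g_x(\varepsilon_l))_l$ arbitrarily close to $(0,0,1)$ without leaving $F(x)$. Both contradict \eqref{G2}.
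\end{proof}

\begin{theorem}\label{ThmRecover}
Two reduced blocks with isomorphic essential orders have isomorphic types.
\end{theorem}
\begin{proof}
By Corollary~\ref{CorCartan} and Proposition~\ref{PropNu}, it remains to show that $\nu=0$. Suppose not. Exchanging the two blocks replaces $\nu$ by $-\nu$, so we may assume that $n_i(\nu)\le-1$ for some $i$. For $y\in\Lambda$, the point $\Psi\theta y$ lies in $C$ and in $F(\theta y)+\nu$. Hence $n_i(\theta y)>1$.

Consider the end of the tube,
$$E\;=\;\{y\in Z(T/3)\,|\ 0<n_i(y)<K\}\;\subset\;\Lambda.$$
By Lemma~\ref{LemTube}, each $y\in E$ is within distance $O(1)$ of a fixed point of $\theta$. So $|\theta y-y|\le c$, for a constant $c$ independent of $T$. If $n_i(\theta y)\ge K$, then $\theta y$ is itself a fixed point, and injectivity yields the contradiction $y=\theta y$. Hence $\theta$ embeds $E$ in
$$E'\;=\;\{y\in Z(T/3+c)\,|\ 1<n_i(y)<K\}.$$

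The set $E'\backslash E$ has $O(T^{r-2})$ elements, and it is empty if $r=1$. On the other hand, every infinite $\tau_i$-orbit in $X$ contains a point with $0<n_i<1$. As $X$ is reduced, the number of such orbits which meet $Z(T/3)$ is at least a positive multiple of $T^{r-1}$. So $|E\backslash E'|>|E'\backslash E|$, which contradicts $|E|\le|E'|$.
\end{proof}

\section{Blocks of reductive groups}\label{SecBlocks}

\subsection{Reduction to reduced blocks}\label{SecRed}
The equivalences in this subsection are standard. We include the argument in order to cover the special isogenies.

\subsubsection{} Any connected reductive group is the quotient of $Z\times G$ by a finite central subgroup scheme, where $Z$ is a torus and $G$ is semisimple and simply connected. The centre of $Z\times G$ is diagonalisable, so it acts on each block by a character. Hence every block of the quotient is equivalent to a block of $G$.

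\subsubsection{}\label{Isog} Let $G_0$ be a simple factor of $G$. We consider isogenies $\varphi:G\to G'$ between simply connected groups which are the identity on the other factors and one of the following on $G_0$.
\begin{itemize}
\item The Frobenius morphism. In this case we let $I$ index all simple roots of $G_0$.
\item The special isogeny onto the group of dual type. It exists in types $B_n$, $C_n$ and $F_4$ for $p=2$, and in type $G_2$ for $p=3$. In this case we let $I$ index the short simple roots of $G_0$.
\end{itemize}
We have $\varphi^*\omega'_i=p\omega_i$ for $i\in I$, and $\varphi^*\omega'_i=\omega_i$ otherwise. Set $\sigma=\varphi^*\rho'-\rho$ and $H=\ker\varphi$. We return to labelling modules by their highest weights.

\begin{prop}\label{PropSt}
The functor $M\mapsto L(\sigma)\otimes\varphi^*M$ restricts to an equivalence from the block of $\lambda'$ in $\Rep G'$ to the block of $\varphi^*(\lambda'+\rho')-\rho$ in $\Rep G$.
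\end{prop}
\begin{proof}
For the Frobenius morphism this is \cite[II.10.5]{Ja}. For a special isogeny, $H$ is contained in the Frobenius kernel of $G_0$, so the Steinberg module of $G_0$ is projective over $H$. By Steinberg's tensor product theorem for special isogenies \cite[Theorem~11.1]{St}, that module is the tensor product of $L(\sigma)$ with a module on which $H$ acts trivially. Hence $L(\sigma)$ is projective over $H$. It is also semisimple over $H$, since $H$ is normal.

Let $s$ be the number of short positive roots of $G_0$. The group scheme $H$ has a unipotent subgroup of order $p^s$, so every projective $H$-module has dimension divisible by $p^s$. Weyl's formula gives $\dim\Delta(\sigma)=p^s$. Thus $L(\sigma)$ is a simple $H$-module which is projective and injective.

The $G$-modules which restrict to a sum of copies of $L(\sigma)$ over $H$ therefore form a direct factor of $\Rep G$. Our functor is an equivalence onto this factor, with inverse $\Hom_H(L(\sigma),-)$. It sends $L(\lambda')$ to a simple module of highest weight $\sigma+\varphi^*\lambda'$.
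\end{proof}

\subsubsection{}\label{Proc} Suppose that the block of $\lambda$ is not reduced, so that some $W$-orbit of roots, belonging to a factor $G_0$, is integral at $(\lambda+\rho)/p$. If all roots of $G_0$ are integral, we let $\varphi$ be the Frobenius morphism.

Otherwise $G_0$ has two root lengths. The orbit consists of the short roots, because the short coroots generate the coroot lattice. The long coroots generate a lattice containing twice the coroot lattice, or three times the coroot lattice in type $G_2$. So $p$ equals $2$, respectively $3$, and we let $\varphi$ be the special isogeny.

In both cases $\lambda+\rho=\varphi^*(\lambda'+\rho')$ for a dominant weight $\lambda'$. Passing from $\lambda$ to $\lambda'$ lowers the sum of the coefficients of $\lambda+\rho$ in the fundamental weights. After finitely many applications of Proposition~\ref{PropSt} we therefore arrive at a reduced block. Its type is, by definition, the type of the original block. Up to isomorphism it does not depend on any choices, for instance by Theorems~\ref{ThmInv} and~\ref{ThmRecover}.

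\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Theorem~\ref{ThmInv} shows that (1) implies (2). It also shows that the procedure of Section~\ref{SecRed} preserves the essential order, so we may assume that both blocks are reduced. Then (2) implies (3) by Theorem~\ref{ThmRecover}.

Assume (3). The isomorphism of Dynkin diagrams lifts to the simply connected groups, so we may assume that the groups are equal and that $F=F'$. By \ref{Facts}(b) and (c), a translation functor gives an equivalence between the blocks, which is even $k$-linear.
\end{proof}

\subsubsection{The list of types}\label{List} Types factorise over the components of $R$, so let $R$ be irreducible. Write the highest coroot as $\sum_{i=1}^rm_i\alpha_i^\vee$, and set $m_0=1$ and $\omega_0=0$. The fundamental alcove has vertices $\omega_i/m_i$, for $0\le i\le r$. Its facets $F_J$ are labelled by the non-empty sets $J\subset\{0,\dots,r\}$ of vertices. The pair $(R,F_J)$ occurs as a type if and only if the following two conditions hold.
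\begin{enumerate}
\item The facet meets $\frac1pP$. This means that $p=\sum_{i\in J}a_im_i$ for positive integers $a_i$.
\item The facet is not a vertex at which all short roots are integral. In the simply laced case all roots count as short.
\end{enumerate}
Condition (2) expresses reducedness, by \ref{Proc} and the fact that the short roots span $V$. By Theorem~\ref{Thm1}, the equivalence classes of reduced blocks with root system $R$ correspond to these sets $J$, up to automorphisms of the finite Dynkin diagram.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
The procedure of Section~\ref{SecRed} changes the isomorphism class of the root system only by exchanging components $B_n$ and $C_n$ in characteristic $2$. So (1) follows from Theorem~\ref{Thm1}.

Up to equivalence, $GL_n$ and $SL_n$ have the same blocks. In type $A_{n-1}$ all $m_i$ equal $1$, so the conditions in \ref{List} read $2\le|J|\le p$. The diagram automorphism acts by $i\mapsto-i$ on $\mZ/n$. It fixes $2^{\lfloor n/2\rfloor+1}$ subsets, and hence has $2^{n-1}+2^{\lfloor n/2\rfloor}$ orbits on all subsets. Exactly $\lfloor n/2\rfloor+2$ of these orbits consist of sets with at most one element. This proves (2).
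\end{proof}

\subsection{Outlook}

\subsubsection{Quantum groups} Sections~\ref{SecLarge} and~\ref{SecRecover} use representation theory only through strong linkage, the description of blocks, the behaviour under products, and the non-vanishing of the coefficients in the sum formula. The values of those coefficients play no role. The method should therefore also apply to quantum groups at roots of unity.

\subsubsection{Derived equivalences} The argument of Theorem~\ref{ThmInv} shows that a $k$-linear derived equivalence between blocks permutes the classes of Weyl modules up to sign. It need not respect the essential order, and we leave the derived classification open.

\begin{thebibliography}{MP}

\bibitem[Co]{Co} K.~Coulembier, \emph{The classification of blocks in BGG category $\mathcal O$}, Math. Z. 295 (2020), 821--837. arXiv:1903.02717.

\bibitem[Do]{Do} S.~Donkin, \emph{The blocks of a semisimple algebraic group}, J. Algebra 67 (1980), 36--53.

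\bibitem[Ja]{Ja} J.C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[MP]{MP} V.~Mazorchuk, E.~Persson Westin, \emph{Essential orders on stratified algebras with duality and $\mathcal S$-subcategories in $\mathcal O$}, arXiv:2011.11492.

\bibitem[Ne]{Ne} J.~Newton, \emph{Classifying quotients on Coxeter groups by isomorphism in Bruhat order}, arXiv:2303.06619.

\bibitem[St]{St} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\end{thebibliography}

\end{document}
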